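\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}

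\begin{document}

\title[A Calabi--Yau threefold of degree two]{A Calabi--Yau threefold of degree two and Fano manifolds with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Calabi--Yau threefold, Fano manifold, Brauer group, GIT quotient}
\subjclass[2020]{14J32, 14J45, 14L24, 14N35.}

\begin{abstract}
We construct the Calabi--Yau threefold of Picard number one with $(H^3,c_2\cdot H,c_3)=(2,20,-44)$ whose existence was conjectured by van Enckevort and van Straten, and we compute its genus zero Gromov--Witten invariants. The same construction gives a new Fano manifold of Picard number one with nonzero Brauer group in every even dimension at least four.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

\subsection{Calabi--Yau and Fano manifolds of Picard number one}

Calabi--Yau threefolds of Picard number one are scarce, and mirror symmetry suggests where to look for more. In 2004, van Enckevort and van Straten computed the monodromy of many fourth order differential operators and extracted from it a table of triples $(H^3,c_2\cdot H,c_3)$ (\cite[Table 1]{ES06}). Some triples belonged to known threefolds with ample generator $H$. From the others they conjectured the existence of new threefolds.

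A number of these have since been found, by means of double covers (\cite{Lee08}), smoothings (\cite{Kap07}), Pfaffians (\cite{Kan12}), symmetroids (\cite{HT14}) and Schubert varieties (\cite{Miu17}); see \cite{KRS26} for recent work on the last example. This paper concerns the triple $(2,20,-44)$. Apart from one entry which is excluded by its Euler number, it is the entry of lowest degree for which the table offers no candidate. It is marked as conjectural in the list of \cite[Appendix 1]{Kap10}, and we know of no later construction.

On the Fano side, Beauville asked whether $\rH^3(X,\ZZ)$ is torsion free for every Fano manifold $X$. Its torsion subgroup is the Brauer group, which obstructs stable rationality (\cite{AM72}). Ottem and Rennemo answered the question in \cite{OR24} with one family of Picard number one in each even dimension at least four. To our knowledge, these have been the only examples of Picard number one.

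\subsection{Main results}

Our first result proves the existence conjecture for the triple above.

\begin{theorem}\label{thm:CY}
There is a smooth, simply connected, projective threefold $Y$ with trivial canonical bundle and $\Pic Y=\ZZ H$ such that
\[
	H^3=2,\qquad c_2(Y)\cdot H=20,\qquad c_3(Y)=-44.
\]
It has $h^0(Y,H)=2$, $(h^{1,1},h^{2,1})=(1,23)$ and $\Br Y\cong\ZZ/2$.
\end{theorem}

The threefold $Y$ is an anticanonical divisor in the first member of an infinite series of Fano manifolds.

\begin{theorem}\label{thm:Fano}
For every $k\ge4$ there is a Fano manifold $X_k$ of dimension $2k-4$ with the following properties.
\begin{enumerate}
\item $\Pic X_k$ is generated by $-K_{X_k}$.
\item $\rH^3(X_k,\ZZ)\cong\Br X_k\cong\ZZ/2$. In particular, $X_k$ is not stably rational.
\item $(-K_{X_k})^{2k-4}$ is the Catalan number $\frac1{k-1}\binom{2k-4}{k-2}$, and $h^0(-K_{X_k})=k-1$.
\item $X_k$ is not deformation equivalent to any of the Fano manifolds of \cite[Theorem 1.1]{OR24}.
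\end{enumerate}
\end{theorem}

Thus $X_4$ is a prime Fano fourfold of degree $2$ with three anticanonical sections. We compute its Hodge numbers in Proposition \ref{prop:fourfold}. For the previously known prime Fano fourfolds of index one, see \cite{Kuc95,Qur21,Fra26}.

The construction is short. Let $E$ be a three-dimensional orthogonal space. Take $k$ vectors $v_i\in E$ and $r$ scalars $z_a$, and impose $2k-1$ general equations of the form
\begin{equation}\label{eqn:quadrics}
	\sum_{i\le j}\lambda_{ij}\langle v_i,v_j\rangle+\sum_{a\le b}\mu_{ab}z_az_b=0.
\end{equation}
Then take the GIT quotient by $\SO(E)\times\CC^*$. We get $X_k$ for $r=k-1$, and $Y$ for $(k,r)=(4,2)$.

The strategy of cutting a GIT quotient until its singular locus disappears, and then comparing the result with a classifying space, is that of \cite{OR24}. There it is applied to the double symmetroids studied by Hosono and Takagi, which come from orthogonal spaces of even dimension. For $\SO(3)$ and $r=0$ it gives varieties of general type. The new point is that up to $k-1$ scalars can be added without any further equation, and each of them lowers the canonical class. Geometrically, we pass to a join with a Veronese variety. Orthogonal gauge groups and joins have been used to produce other Calabi--Yau threefolds in \cite{Hor13} and \cite{Ino19}, respectively.

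\subsection{Application to Gromov--Witten invariants}

The presentation of $Y$ as a quotient allows us to count its rational curves. Put $\theta=q\frac{d}{dq}$ and
\[
	\cD:=5\theta^4-16q(2\theta+1)^4
	-64\,(24\theta^2-9\theta+1)\circ\frac{q}{1-1280q}\circ(24\theta^2+9\theta+1).
\]
The indicial polynomial at $q=0$ is $5\theta^4$. So there are unique solutions
\[
	f_0=1+g_0,\qquad f_1=f_0\log q+g_1,\qquad
	f_2=\tfrac12f_0\log^2q+g_1\log q+g_2
\]
of $\cD f=0$ with $g_i\in q\QQ[[q]]$.

\begin{theorem}\label{thm:GW}
Let $N_d$ be the genus zero Gromov--Witten invariant of $Y$ in degree $d$, summed over the two homology classes of that degree. If $\tau=f_1/f_0$, then
\[
	\frac{f_2}{f_0}=\frac{\tau^2}{2}+\frac12\sum_{d\ge1}dN_d\,e^{d\tau}.
\]
In particular, $N_1=4800$ and $N_2=3660360$.
\end{theorem}

We compare $\cD$ with the tables of Calabi--Yau operators in Remark \ref{rem:operator}.

\subsection{Structure of paper}

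In Section \ref{sec:quotient} we locate the points with nontrivial stabilizer. In Section \ref{sec:sections} we remove them by the equations \eqref{eqn:quadrics} and determine the low degree cohomology of the resulting manifolds. Section \ref{sec:invariants} computes the numerical invariants and proves Theorems \ref{thm:CY} and \ref{thm:Fano}. The last section proves Theorem \ref{thm:GW}.

\subsection{Notation}

All varieties are complex. A Fano manifold is a smooth projective variety with ample anticanonical bundle. We use the same letter for a line bundle and its first Chern class, and we identify a class of top degree with its integral. We regard $\Sym^2\CC^k$ as the space of symmetric $k\times k$ matrices.

\section{A quotient by the rotation group}\label{sec:quotient}

In this section and the next, we fix integers
\[
	k\ge4,\qquad r\in\{k-2,\ k-1\}.
\]

\subsection{Definitions and GIT stability}

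Let $E=\CC^3$ with its standard symmetric bilinear form, and let
\[
	V:=E^{\oplus k}\oplus\CC^r,\qquad G:=\SO(E)\times\CC^*.
\]
The group $G$ acts by $(g,t)\cdot(v_1,\dots,v_k,z)=(tgv_1,\dots,tgv_k,tz)$. We linearize the action by the character $t$. Let $A(v)=(\langle v_i,v_j\rangle)$ be the Gram matrix, and define
\[
	\gamma:V\to\Sym^2\CC^k\oplus\Sym^2\CC^r,\qquad (v,z)\mapsto(A(v),zz^{T}).
\]

By the first fundamental theorem for the special orthogonal group (\cite[Chapter II]{Wey39}), the ring $\CC[V]^{\SO(E)}$ is generated by the functions $\langle v_i,v_j\rangle$, $\det(v_i,v_j,v_l)$ and $z_a$. The square of $\det(v_i,v_j,v_l)$ is a minor of $A(v)$. Hence this ring is finite over the subring generated by the entries of $\gamma$. It follows that the unstable locus is $Z_0:=\gamma^{-1}(0)$, and that $\gamma$ induces a finite morphism
\[
	\bar\gamma:M:=V\git G=\Proj\CC[V]^{\SO(E)}\longrightarrow
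	\PP:=\PP(\Sym^2\CC^k\oplus\Sym^2\CC^r).
\]

\subsection{The free locus}

We write points of $\PP$ as $[A:C]$.

\begin{definition}
Let
\begin{align*}
	Z_1&:=\{\rk A(v)\le1\}\subset V, & \Sigma_1&:=\{\rk A\le1,\ \rk C\le1\}\subset\PP,\\
	Z_2&:=\{\rk A(v)\le2,\ z=0\}\subset V, & \Sigma_2&:=\{\rk A\le2,\ C=0\}\subset\PP.
\end{align*}
Put $U:=V\setminus(Z_1\cup Z_2)$ and $M^\circ:=M\setminus\bar\gamma^{-1}(\Sigma_1\cup\Sigma_2)$.
\end{definition}

Note that $U$ is the preimage of $M^\circ$ under the quotient map $V\setminus Z_0\to M$.

\begin{lemma}\label{lem:dim}
\begin{enumerate}
\item $\dim Z_0\le k+1$.
\item $Z_1$ and $Z_2$ have codimension at least $3$ in $V$.
\item $\Sigma_1$ and $\Sigma_2$ have dimension at most $2k-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank of $A(v)$ is the rank of the form on the span $S$ of the $v_i$. Thus $A(v)=0$ if and only if $S\subset L$ for an isotropic line $L$, and $\rk A(v)\le1$ if and only if $S\subset L^\perp$ for an isotropic line $L$. Also, $\rk A(v)\le2$ if and only if $S$ lies in a plane. The isotropic lines form a conic, so
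\[
	\dim Z_0\le k+1,\qquad\dim Z_1\le2k+1+r,\qquad\dim Z_2\le2k+2.
\]
Since $\dim V=3k+r$, we obtain (1) and (2). The symmetric $k\times k$ matrices of rank at most $1$ (resp.\ $2$) form a cone of dimension $k$ (resp.\ $2k-1$). Hence $\dim\Sigma_1=k+r-1\le2k-2$ and $\dim\Sigma_2=2k-2$.
\end{proof}

\begin{lemma}\label{lem:free}
Every point of $U$ is stable, and $U\to M^\circ$ is a principal $G$-bundle. In particular, $M^\circ$ is smooth and irreducible of dimension $3k+r-4$.
\end{lemma}

\begin{proof}
Suppose that $(g,t)$ fixes $(v,z)\in U$.

\textsf{Case 1.} Assume $z\ne0$. Then $t=1$, and $g$ fixes every $v_i$. Since $\rk A(v)\ge2$, the span of the $v_i$ contains a nondegenerate plane. An element of $\SO(E)$ which fixes such a plane pointwise is the identity.

\textsf{Case 2.} Assume $z=0$. Then the $v_i$ span $E$, so $g$ is the scalar $t^{-1}$. The only scalar in $\SO(3)$ is $1$.

Thus $G$ acts freely on $U$. The closure in $V\setminus Z_0$ of an orbit in $U$ lies in one fiber of the quotient map, hence in $U$. All orbits in $U$ have the same dimension, so they are closed in $V\setminus Z_0$. This proves stability. The quotient map is then a principal bundle over $M^\circ$ by Luna's slice theorem (\cite{Lun73}).
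\end{proof}

Let $\cE$ and $H$ be the bundles on $M^\circ$ associated to the representation $E$ of $\SO(E)$ and to the character $t$. Then $H^{\otimes2}=\bar\gamma^*\cO_\PP(1)$. The adjoint representation of $G$ is $E\oplus\CC$, so there is an exact sequence
\begin{equation}\label{eqn:Euler}
	0\to\cE\oplus\cO\to(\cE\otimes H)^{\oplus k}\oplus H^{\oplus r}\to T_{M^\circ}\to0.
\end{equation}
In rational cohomology the Chern roots of $\cE$ are $x,0,-x$. We put $p:=x^2=-c_2(\cE)$.

\section{Intersections of invariant quadrics}\label{sec:sections}

In this section, we define our manifolds and compute their Picard and Brauer groups.

\subsection{Construction}

\begin{definition}
Let $\Lambda\subset\PP$ be a general linear subspace of codimension $2k-1$, and let
\[
	X=X_{k,r}:=\bar\gamma^{-1}(\Lambda).
\]
Let $W\subset V$ be the subscheme defined by the corresponding $2k-1$ quadrics \eqref{eqn:quadrics}. We put $X_k:=X_{k,k-1}$ and $Y:=X_{4,2}$.
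\end{definition}

\begin{proposition}\label{prop:smooth}
The scheme $X$ is contained in $M^\circ$. It is smooth and projective of dimension $n:=k+r-3$. The line bundle $H$ is ample on $X$, and
\[
	-K_X=(r-k+2)H.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dim}(3), $\Lambda$ misses $\Sigma_1\cup\Sigma_2$, so $X\subset M^\circ$. Since $M$ is projective and $\bar\gamma$ is finite, $X$ is projective and nonempty, and $H$ is ample on it. By Lemma \ref{lem:free} and Bertini's theorem, $X$ is smooth of dimension $3k+r-4-(2k-1)$. Its normal bundle is $(H^{\otimes2})^{\oplus(2k-1)}$. As $\det\cE$ is trivial, \eqref{eqn:Euler} gives $-K_X=(3k+r-2(2k-1))H$.
\end{proof}

\begin{lemma}\label{lem:ring}
The scheme $W$ is a normal irreducible complete intersection, and there is an isomorphism of graded rings
\[
	\bigoplus_{d\ge0}\rH^0(X,dH)\cong\CC[W]^{\SO(E)}.
\]
In particular, $h^0(X,H)=r$.
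\end{lemma}

\begin{proof}
The open set $W\setminus Z_0$ is a principal $G$-bundle over $X$. So it is smooth of dimension $k+r+1=\dim V-(2k-1)$. By Lemma \ref{lem:dim}(1), $W$ is a complete intersection in which $Z_0$ has codimension at least $r\ge2$. By Serre's criterion $W$ is normal. Being a cone, it is connected, hence irreducible.

The sections of $dH$ are the $\SO(E)$-invariant functions of weight $d$ on $W\setminus Z_0$, and these extend to $W$ by normality. The invariant linear forms are spanned by $z_1,\dots,z_r$.
\end{proof}

\subsection{Comparison with the classifying space}

We follow the method of \cite[Section 3]{OR24}. It rests on the following form of the Lefschetz theorem.

\begin{theorem}[{\cite[Part II, Section 1.2]{GM88}}]\label{thm:GM}
Let $S$ be a smooth connected variety and let $f:S\to\PP^N$ be a morphism with finite fibers. Let $\Lambda$ be a general linear subspace of codimension $c$. Then $\pi_i(f^{-1}(\Lambda))\to\pi_i(S)$ is bijective for $i<\dim S-c$ and surjective for $i=\dim S-c$.
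\end{theorem}

\begin{proposition}\label{prop:topology}
The manifold $X$ is simply connected, $\Pic X=\rH^2(X,\ZZ)=\ZZ H$, and
\[
	\rH_2(X,\ZZ)\cong\ZZ\oplus\ZZ/2,\qquad\Br X\cong\ZZ/2.
\]
If $n\ge4$, then $\rH^3(X,\ZZ)\cong\ZZ/2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dim}(2), $U$ is the complement in a vector space of a closed subvariety of codimension at least $3$. So $U$ is $4$-connected. It is the homotopy fiber of the classifying map $M^\circ\to BG$, which is therefore $5$-connected. By Theorem \ref{thm:GM}, the inclusion $X\to M^\circ$ is $n$-connected. Hence $X\to BG$ induces isomorphisms on $\pi_i$ and on $\rH_i(-,\ZZ)$ for $i<\min(n,5)$. Note that $n\ge3$.

The space $BG\simeq B\SO(3)\times\CC\PP^\infty$ is simply connected, with $\rH_2=\ZZ/2\oplus\ZZ$ and $\rH_3=0$. The group $\rH^2(BG,\ZZ)$ is generated by the class of the character $t$. By the universal coefficient theorem, $\rH^2(X,\ZZ)=\ZZ H$ and the torsion subgroup of $\rH^3(X,\ZZ)$ is $\ZZ/2$. If $n\ge4$, there is no free part in $\rH^3(X,\ZZ)$.

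Since $b_1(X)=0$ and $b_2(X)=1$, we have $\rH^1(\cO_X)=\rH^2(\cO_X)=0$. The exponential sequence now identifies $\Pic X$ with $\rH^2(X,\ZZ)$, and $\Br X$ with the torsion subgroup of $\rH^3(X,\ZZ)$.
\end{proof}

\section{Numerical invariants}\label{sec:invariants}

In this section, we prove Theorems \ref{thm:CY} and \ref{thm:Fano}. We begin with the degree.

\begin{lemma}\label{lem:degree}
On $X_{k,r}$ we have $H^n=\frac1{k-1}\binom{2k-4}{k-2}$.
\end{lemma}

\begin{proof}
The equations of $W$ form a regular sequence of $\SO(E)$-invariant quadrics. By Lemma \ref{lem:ring} and the Weyl integration formula for $\SO(3)$, for $0<u<1$ we have
\[
	\sum_{d\ge0}h^0(dH)u^d=\frac{(1-u^2)^{2k-1}}{(1-u)^{k+r}}\cdot
	\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos\psi}{|1-ue^{i\psi}|^{2k}}\,d\psi.
\]
Put $\epsilon=1-u$ and let $\epsilon\to0$. The left side is asymptotic to $H^n\epsilon^{-n-1}$. On the right side, the first factor is asymptotic to $2^{2k-1}\epsilon^{k-r-1}$.

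In the second factor, substitute $\psi=\epsilon y$ and use $|1-ue^{i\psi}|^2=\epsilon^2+4u\sin^2(\psi/2)$. Since $|\sin(\psi/2)|\ge|\psi|/\pi$ on $[-\pi,\pi]$, dominated convergence applies. So this factor is asymptotic to
\[
	\frac{\epsilon^{3-2k}}{4\pi}\int_{-\infty}^\infty\frac{y^2\,dy}{(1+y^2)^k}
	=\frac{\epsilon^{3-2k}}{4\pi}\cdot\frac{\Gamma(\frac32)\Gamma(k-\frac32)}{\Gamma(k)}
	=\frac{\epsilon^{3-2k}}{2^{2k-1}}\cdot\frac1{k-1}\binom{2k-4}{k-2}.
\]
As $(k-r-1)+(3-2k)=-n-1$, the result follows.
\end{proof}

Suppose now that $k=4$. By \eqref{eqn:Euler} and the normal bundle sequence,
\[
	\mathrm{ch}(T_X)=4e^H(1+e^x+e^{-x})+re^H-(2+e^x+e^{-x})-7e^{2H}.
\]
Hence the power sums $s_j=j!\,\mathrm{ch}_j(T_X)$ of the Chern roots are
\begin{equation}\label{eqn:power}
\begin{aligned}
	s_1&=(r-2)H, & s_2&=(r-16)H^2+6p,\\
	s_3&=(r-44)H^3+24Hp, & s_4&=(r-100)H^4+48H^2p+6p^2.
\end{aligned}
\end{equation}

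\subsection{The Calabi--Yau threefold}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
By Propositions \ref{prop:smooth} and \ref{prop:topology}, $Y=X_{4,2}$ is a smooth simply connected projective threefold with $K_Y=0$, $\Pic Y=\ZZ H$ and $\Br Y\cong\ZZ/2$. Lemmas \ref{lem:ring} and \ref{lem:degree} give $h^0(H)=2$ and $H^3=2$. By Kodaira vanishing and Riemann--Roch,
\[
	2=h^0(H)=\frac{H^3}6+\frac{c_2\cdot H}{12},
\]
so $c_2\cdot H=20$.

Newton's identities and \eqref{eqn:power} give
\[
	c_2=-\frac{s_2}2=7H^2-3p,\qquad c_3=\frac{s_3}3=-14H^3+8Hp.
\]
The first formula yields $20=14-3Hp$, that is,
\begin{equation}\label{eqn:Hp}
	Hp=-2.
\end{equation}
Therefore $c_3=-28-16=-44$. Finally, $h^{1,1}=1$ and $c_3=2(h^{1,1}-h^{2,1})$, so $h^{2,1}=23$.
\end{proof}

\begin{remark}
This value agrees with a count of parameters. For $(k,r)=(4,2)$ the quadrics \eqref{eqn:quadrics} form a space of dimension $13$. Its $7$-dimensional subspaces depend on $42$ parameters, and $(\mathrm{GL}_4\times\mathrm{GL}_2)/\CC^*$ has dimension $19$.
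\end{remark}

\subsection{The Fano manifolds}

\begin{proof}[Proof of Theorem \ref{thm:Fano}]
By Proposition \ref{prop:smooth}, $X_k$ has dimension $2k-4$ and $-K_{X_k}=H$ is ample.

\textsf{Items (1), (2).} These follow from Proposition \ref{prop:topology}, since a smooth projective stably rational variety has no torsion in $\rH^3$ (\cite{AM72}).

\textsf{Item (3).} This follows from Lemmas \ref{lem:ring} and \ref{lem:degree}.

\textsf{Item (4).} The manifolds of \cite{OR24} are double covers of projective varieties, and their anticanonical bundle is the pull-back of $\cO(1)$. So in dimension $2k-4$ they have $h^0(-K)\ge2k-3>k-1$. On a Fano manifold $h^0(-K)=\chi(-K)$, and $\chi(-K)$ is a deformation invariant.
\end{proof}

General quadrics \eqref{eqn:quadrics} remain general when we set $z_3=0$. Hence the anticanonical divisor $\{z_3=0\}$ of $X_4$ is the threefold $Y$.

\begin{proposition}\label{prop:fourfold}
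The fourfold $X_4$ has Euler number $150$ and
\[
	h^{1,1}=1,\qquad h^{2,1}=0,\qquad h^{3,1}=18,\qquad h^{2,2}=110.
\]
\end{proposition}

\begin{proof}
The first two Hodge numbers come from Proposition \ref{prop:topology}. We have $H^4=2$, and $H^2p=-2$ by \eqref{eqn:Hp}. From \eqref{eqn:power} with $r=3$,
\[
	c_1=H,\quad c_2=7H^2-3p,\quad c_3=-7H^3+5Hp,\quad c_4=35H^4-25H^2p+3p^2.
\]
Thus $c_1^2c_2=20$, $c_2^2=182+9p^2$, $c_1c_3=-24$ and $c_4=120+3p^2$. By Riemann--Roch,
\[
	720=720\chi(\cO)=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4=480+24p^2.
\]
So $p^2=10$ and $c_4=150$. Then $\chi(\Omega^1)=4\chi(\cO)-\frac1{12}(2c_4+c_1c_3)=-19$. This gives $h^{3,1}=18$, and the Euler number gives $h^{2,2}=110$.
\end{proof}

\begin{question}
Both our series and that of \cite{OR24} have even dimension and Brauer group $\ZZ/2$. Is there an odd-dimensional Fano manifold of Picard number one with nonzero Brauer group? Can the Brauer group of a Fano manifold have an element of order greater than two?
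\end{question}

\section{Applications}\label{sec:application}

In this section, we prove Theorem \ref{thm:GW}. We take $(k,r)=(4,2)$ and work in
\[
	R:=\rH^{\mathrm{even}}(Y,\QQ)=\QQ[H]/(H^4).
\]
By \eqref{eqn:Hp} we have $p=-H^2$ in $R$. Let $\rho:\QQ[[H,x^2]]\to R$ be the homomorphism with $H\mapsto H$ and $x^2\mapsto-H^2$.

\subsection{The $I$-function}

We recall what we need from the theory of quasimaps (\cite{CKM14,CK14}). A quasimap from $\PP^1$ to $Y$ is a morphism $\PP^1\to[W/G]$ which sends the generic point to $Y$. The points not sent to $Y$ are its base points. The space of quasimaps of degree $d$ has a perfect obstruction theory, given by the cohomology on $\PP^1$ of the pull-back of the tangent complex
\[
	T_{[W/G]}=[\mathfrak g\to V\to\CC^7].
\]
Let $\CC^*$ act on $\PP^1$, with equivariant parameter $\hbar$. Let $F_d$ be the locus of fixed quasimaps with no base point at $\infty$, and let $ev:F_d\to Y$ be the evaluation at $\infty$. Define
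\[
	I_d:=ev_*\frac{[F_d]^{\mathrm{vir}}}{e_{\CC^*}(N^{\mathrm{vir}})}\bigg|_{\hbar=1},
	\qquad I:=\sum_{d\ge0}q^{H+d}I_d=\sum_{j=0}^3\phi_jH^j.
\]
Setting $\hbar=1$ loses nothing, because $c_1(Y)=0$ makes each term homogeneous of degree zero.

Zhou's genus zero wall-crossing theorem (\cite[Section 1]{Zho22}) applies to any affine variety with local complete intersection singularities, acted on by a reductive group, whose semistable locus is nonempty, smooth and equal to the stable locus. These conditions hold for $W$ by Lemmas \ref{lem:free} and \ref{lem:ring}. The theorem places the $I$-function on the Lagrangian cone of the quotient. By the dilaton and divisor equations, for $Y$ this means that $I/\phi_0$ is the small $J$-function at $\tau=\phi_1/\phi_0$:
\begin{equation}\label{eqn:mirror}
	\frac I{\phi_0}=e^{\tau H}\Big(1+\sum_{d\ge1}N_d\,e^{d\tau}\Big(\frac d2H^2-H^3\Big)\Big).
\end{equation}

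\begin{definition}
For integers $0\le j\le l$, put
\[
	y_{l,j}:=x+j-\frac l2,\qquad
	w_{l,j}:=\prod_{i=1}^{j}(H+x+i)^{-4}\prod_{i=1}^{l-j}(H-x+i)^{-4}\in\QQ[[H,x]].
\]
For $h\in\QQ[H][y]$ with $h(-y)=(-1)^{l+1}h(y)$, put
\[
	T_l[h]:=\rho\Big(\frac1x\sum_{j=0}^l(-1)^jh(y_{l,j})\,w_{l,j}\Big).
\]
The substitution $j\mapsto l-j$ shows that the sum is odd in $x$, so this is well defined. Finally, put
\[
	\kappa_d:=(-1)^d\prod_{i=1}^{2d}(2H+i)^7\prod_{i=1}^d(H+i)^{-6}.
\]
\end{definition}

\begin{proposition}\label{prop:I}
We have $I_d=\kappa_d\,T_{2d}[y]$.
\end{proposition}

This is the formula predicted by the abelian/nonabelian correspondence, and the computation is modeled on \cite{BCK05,Web23}. We give a direct proof, since $W$ is singular at some points which are semistable for a maximal torus.

\begin{proof}
A quasimap has no nontrivial automorphisms, so a fixed quasimap is the same as a morphism $[\PP^1/\CC^*]\to[W/G]$ sending the generic point to $Y$. If $\infty$ is not a base point, the restriction to $\PP^1\setminus\{0\}$ is an invariant map to $Y$, hence constant. The same holds in families. Thus $\bigsqcup_dF_d$ is the stack of morphisms $[\mathbb A^1/\CC^*]\to[W/G]$ which send $1$ to $Y$.

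By \cite[Section 1.4]{HL14}, the stack of all morphisms $[\mathbb A^1/\CC^*]\to[W/G]$ is $\bigsqcup_\lambda[W^+_\lambda/P_\lambda]$. Here $\lambda$ runs over conjugacy classes of cocharacters of $G$, $P_\lambda$ is the associated parabolic subgroup, and $W_\lambda^+$ is the intersection of $W$ with the sum of the nonnegative weight spaces of $V$. Evaluation at $1$ is induced by the inclusion $W_\lambda^+\subset W$.

Write $\lambda=(m,d)$ with $m\ge0$, so that $\lambda$ has weights $m,0,-m$ on $E$ and the quasimap has degree $d$. The weights on $V$ are $d+m$, $d$, $d-m$, with multiplicities $4,6,4$.

If $m>d$, then on $W^+_\lambda$ all the $v_i$ lie in $L^\perp$ for an isotropic line $L$. So $W_\lambda^+\subset W\cap Z_1=Z_0$ as sets, and $\lambda$ does not contribute. If $m\le d$, then $W^+_\lambda=W$. Hence $F_d=\bigsqcup_{m=0}^dF_{d,m}$, where $F_{d,0}=Y$ and, for $m>0$, $F_{d,m}$ is the conic bundle $\pi:\cC\to Y$ of isotropic lines in $\cE$. On $\cC$ the Chern root $x$ of weight $m$ is the class of the tautological line. It has degree $-2$ on the fibers and $x^2=\pi^*p$. Therefore
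\begin{equation}\label{eqn:push}
	\pi_*f(x)=-\rho\Big(\frac{f(x)-f(-x)}x\Big)\qquad\text{for }f\in\QQ[[H,x]].
\end{equation}

Consider a weight of $G$ with Chern root $\xi$ and degree $a$ on $\PP^1$. The cohomology of the corresponding line bundle on $\PP^1$ has equivariant Euler class $\prod_{i=0}^a(\xi+i\hbar)$ if $a\ge0$, and $\prod_{i=a+1}^{-1}(\xi+i\hbar)^{-1}$ if $a<0$. So the fixed part of the obstruction theory has rank $14-7-\dim P_\lambda$. This is the dimension of the smooth variety $F_{d,m}$. Hence the virtual class of $F_{d,m}$ is its fundamental class.

It remains to collect the moving parts at $\hbar=1$. The terms $V$ and $\CC^7$ contribute $(-1)^d\kappa_dw_{2d,d+m}$ to $1/e_{\CC^*}(N^{\mathrm{vir}})$. The term $\mathfrak g$ contributes $1$ if $m=0$, and otherwise
\[
	\frac{\prod_{i=1}^m(x+i)}{\prod_{i=1}^{m-1}(-x-i)}=(-1)^{m-1}(x+m).
\]
The substitution $x\mapsto-x$ exchanges $w_{2d,d+m}$ and $w_{2d,d-m}$. By \eqref{eqn:push}, we obtain
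\[
	I_d=(-1)^d\kappa_d\,\rho\Big(\frac1x\sum_{m=-d}^d(-1)^m(x+m)\,w_{2d,d+m}\Big)
	=\kappa_d\,T_{2d}[y].\qedhere
\]
\end{proof}

\subsection{The differential equation}

We derive a recursion for $I_d$ by telescoping, which is the usual tool for sums of this shape (see \cite[Section 8]{Alm09}). For a polynomial $h(y)$ and a parameter $\nu$, put
\[
	h^\pm(y):=(\nu-y)^4\,h(y+\tfrac12)\pm(\nu+y)^4\,h(y-\tfrac12).
\]

\begin{lemma}\label{lem:telescope}
Let $l\ge1$ and $\nu=H+l/2$.
\begin{enumerate}
\item If $h(-y)=(-1)^{l+1}h(y)$, then $T_l[h^+]=0$.
\item If $h(-y)=(-1)^{l}h(y)$, then $T_l[h^-]=2T_{l-1}[h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{align*}
	(\nu-y_{l,j})^4w_{l,j}&=w_{l-1,j}, & y_{l,j}+\tfrac12&=y_{l-1,j} &&(j<l),\\
	(\nu+y_{l,j})^4w_{l,j}&=w_{l-1,j-1}, & y_{l,j}-\tfrac12&=y_{l-1,j-1} &&(j>0).
\end{align*}
Let $S=\sum_{j=0}^{l-1}(-1)^jh(y_{l-1,j})w_{l-1,j}$. Under the respective parity assumption,
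\[
	\sum_{j=0}^l(-1)^jh^\pm(y_{l,j})\,w_{l,j}=S\mp S+B(x)-B(-x),
\]
where $B(x)=(-1)^l(H-x)^4h(x+\frac{l+1}2)\,w_{l,l}$ is the boundary term. The series $(B(x)-B(-x))/x$ is a constant multiple of
\[
	\frac{(H-x)^4-(H+x)^4}{x}=-8H(H^2+x^2)
\]
plus terms of degree at least $4$. Thus it is killed by $\rho$.
\end{proof}

\begin{proposition}\label{prop:recursion}
Put $K_d:=\frac18(2H+2d+1)^7\kappa_d\,T_{2d+1}[1]$ for $d\ge0$, and $I_{-1}=K_{-1}=0$. For $d\ge0$ and $\nu=H+d$,
\begin{align}
	5\nu^4I_d&=16(2\nu-1)^4I_{d-1}+64(24\nu^2-9\nu+1)K_{d-1},\label{eqn:rec1}\\
	K_d&=1280K_{d-1}+(24\nu^2+9\nu+1)I_d.\label{eqn:rec2}
\end{align}
\end{proposition}

\begin{proof}
Expanding both sides, one checks the following identities in $\QQ[\nu,y]$:
\begin{align*}
	1^-&=-8\nu(y^3+\nu^2y),\\
	(y^2)^-&=(1-4\nu)\,y^++(2\nu-\tfrac14)\,1^-+8\nu^3(5y^3+\nu^2y),\\
	y^-&=(\tfrac12-4\nu)\,1^++8\nu^3(5y^2+\nu^2),\\
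	(y^3)^-&=(\tfrac32-4\nu)(y^2)^++(\tfrac18-\nu+20\nu^3)\,1^+
	+(4\nu-\tfrac34)\,y^--8\nu^5(29y^2+5\nu^2).
\end{align*}
Now let $\nu=H+d$ and $\mu=\nu+\frac12$, and write
\[
	\alpha_d=T_{2d}[y],\quad\beta_d=T_{2d}[y^3+\nu^2y],\quad
	a_d=T_{2d+1}[1],\quad b_d=T_{2d+1}[y^2].
\]
For $d\ge1$, apply $T_{2d}$ to the first two identities. Lemma \ref{lem:telescope} gives
\begin{equation}\label{eqn:even}
	a_{d-1}=-4\nu\beta_d,\qquad
	b_{d-1}=(2\nu-\tfrac14-5\nu^2)a_{d-1}-16\nu^5\alpha_d.
\end{equation}
For $d\ge0$, apply $T_{2d+1}$ to the last two identities, with $\mu$ in place of $\nu$. This gives
\begin{equation}\label{eqn:odd}
\begin{aligned}
	\alpha_d&=4\mu^3(5b_d+\mu^2a_d),\\
	\beta_d&=(\nu^2+4\mu-\tfrac34)\alpha_d-4\mu^5(29b_d+5\mu^2a_d).
\end{aligned}
\end{equation}

Substitute the formula for $b_{d-1}$ into the first line of \eqref{eqn:odd} for $d-1$. Also eliminate $b_d$ between the two lines of \eqref{eqn:odd}. We obtain
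\begin{align}
	\alpha_{d-1}&=-\tfrac12(2\nu-1)^3\big((24\nu^2-9\nu+1)a_{d-1}+80\nu^5\alpha_d\big)&&(d\ge1),\label{eqn:first}\\
	5\beta_d&=-(24\nu^2+9\nu+1)\alpha_d+\tfrac18(2\nu+1)^7a_d&&(d\ge0).\label{eqn:second}
\end{align}
Note that $\kappa_d=-128\nu(2\nu-1)^7\kappa_{d-1}$. Multiplying \eqref{eqn:first} by $16(2\nu-1)^4\kappa_{d-1}$ gives \eqref{eqn:rec1} for $d\ge1$. For $d=0$ it holds because $H^4=0$.

Multiplying \eqref{eqn:second} by $\kappa_d$ gives $K_d-(24\nu^2+9\nu+1)I_d=5\kappa_d\beta_d$. For $d\ge1$ the right side equals $1280K_{d-1}$ by \eqref{eqn:even}. For $d=0$ it vanishes, since $\beta_0=\rho(x^2+H^2)=0$. This proves \eqref{eqn:rec2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GW}]
Let $K=\sum_{d\ge0}q^{H+d}K_d$. Proposition \ref{prop:recursion} says that
\begin{equation}\label{eqn:system}
\begin{aligned}
	5\theta^4I&=16q(2\theta+1)^4I+64(24\theta^2-9\theta+1)(qK),\\
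	(1-1280q)K&=(24\theta^2+9\theta+1)I.
\end{aligned}
\end{equation}
Eliminating $K$ gives $\cD I=0$. Since $I_0=1$, we have $\phi_j=f_j$ for $j\le2$. The formula in the theorem is the coefficient of $H^2$ in \eqref{eqn:mirror}.

Modulo $H^3$, the recursion gives
\[
	I_1=208+1536H+2400H^2,\qquad I_2=531216+4330656H+9025608H^2.
\]
Hence $e^\tau=q+1536q^2+\cdots$ and
\[
	\frac{f_2}{f_0}-\frac{\tau^2}2=2400q+7346760q^2+\cdots
	=2400e^\tau+3660360e^{2\tau}+\cdots.
\]
This gives the values of $N_1$ and $N_2$.
\end{proof}

\begin{remark}\label{rem:operator}
The coefficient of $\theta^4$ in $\cD$ is $5\delta(q)/(1-1280q)$, where $\delta(q)=1-8704q+65536q^2$. Rewritten as a first order system in $(I,\theta I,K,\theta K)$, the equations \eqref{eqn:system} are regular away from $0$, $\infty$ and the two roots of $\delta$. So $q=1/1280$ is an apparent singularity. Four singular points together with an apparent one is the pattern recorded for $(2,20,-44)$ in \cite[Table 1]{ES06}.

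That table specifies its operator only by a database number (271), and we have not compared coefficients with the database entry. We believe that, after replacing $q$ by $-q$ and clearing denominators, $\cD$ is operator 211 of \cite{AESZ05}, where the numbering is different. We claim no novelty for the operator itself, and none of our results depends on this identification.
\end{remark}

\end{document}
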